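\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alo}{\underline{a}}
\newcommand{\aup}{\overline{a}}

\title{\normalsize\textbf{LAW OF LARGE NUMBERS AND BALLISTICITY FOR THE RANDOM WALK ON THE VOTER MODEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on $\Z^d$, $d\ge3$, which draws each step from one of two finitely supported laws, according to the opinion of a stationary voter model at its current position. We prove a strong law of large numbers, with a velocity that is continuous and strictly monotone in the density $\rho$ of the voter model. This holds at every density if $d\ge4$, and at every density but at most one if $d=3$. In particular, when the two local drifts oppose each other, a single critical density separates ballistic motion in one direction from ballistic motion in the other. No smallness, drift or ellipticity assumption is made. The proof rests on two properties of the voter model established here: configurations of different densities become ordered stretched exponentially fast under the basic coupling, and distant pieces of trajectory decouple without any change of density.
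\end{abstract}

\section{Introduction}

The first question about a random walk in a dynamic random environment is whether it has a velocity. The answer is positive when the environment forgets its initial condition uniformly \cite{AHR,RV}, and it can be negative for a merely ergodic environment \cite{BHT}. The classical interacting particle systems lie in between. Four standard examples without uniform mixing are listed in \cite{dHS}: independent random walks, the exclusion process, the contact process and the voter model. Non-perturbative laws of large numbers are now available for the first three, at least in some dimensions. This article treats the fourth.

In dimension $d\ge3$ the voter model has an extremal equilibrium at each density $\rho\in(0,1)$. These equilibria are not product measures and are not reversible. Their space-time covariances decay like $(|x|+\sqrt t)^{2-d}$. In dimension three, this is not integrable even along a ballistic trajectory, so a fast walk does not escape its own past.

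\subsection{Main results}

Let $d\ge3$. In the voter model $\eta=(\eta_t)$ on $\{0,1\}^{\Z^d}$, each site adopts at rate one the opinion of a uniformly chosen neighbour. We take $\eta$ stationary, with the equilibrium obtained in the long run from independent Bernoulli$(\rho)$ opinions. Fix two finitely supported probability measures $\gamma_0,\gamma_1$ on $\Z^d$, with means $m_0,m_1$. Given $\eta$, the walk starts at $X_0=0$, and
\begin{equation}\label{eq:walk}
X_{n+1}-X_n\text{ has conditional law }\gamma_{\eta_n(X_n)}\text{ given }X_0,\dots,X_n .
\end{equation}
We write $\P^\rho$ for the joint law of $(\eta,X)$. We assume $m_0\ne m_1$, since otherwise $X_n-nm_0$ is a martingale with bounded increments. The walk is called \emph{nestling} if $0$ lies in the open segment between $m_0$ and $m_1$.

Our first result concerns the nestling case, in which even the direction of motion is unclear.

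\begin{The}\label{T:threshold}
Let $d\ge3$ and suppose that the walk is nestling. There exists $\rho_c\in[0,1]$ with the following property. For every $\rho\in(0,1)\setminus\{\rho_c\}$ there are $c,C\in(0,\infty)$ such that, for all $n\ge1$,
\begin{enumerate}
\item[(i)] $\P^\rho\big(X_n\cdot(m_1-m_0)\ge-cn\big)\le C\exp(-cn^{1/16})$, if $\rho<\rho_c$;
\item[(ii)] $\P^\rho\big(X_n\cdot(m_1-m_0)\le cn\big)\le C\exp(-cn^{1/16})$, if $\rho>\rho_c$.
\end{enumerate}
\end{The}

Our second result is the law of large numbers. Let $\mathcal R=(0,1)\setminus\{\rho_c\}$ if $d=3$ and the walk is nestling, and let $\mathcal R=(0,1)$ in all other cases.

\begin{The}\label{T:LLN}
Let $d\ge3$. There is a continuous, strictly increasing function $a:\mathcal R\to(0,1)$ such that, for every $\rho\in\mathcal R$,
\begin{equation}\label{eq:LLN}
\frac{X_n}{n}\longrightarrow v(\rho):=a(\rho)m_1+(1-a(\rho))m_0,\qquad\P^\rho\text{-a.s.}
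\end{equation}
Moreover, for $\rho\in\mathcal R$ and $\delta>0$ there are $c,C\in(0,\infty)$ such that, for all $n\ge1$,
\[\P^\rho(|X_n/n-v(\rho)|>\delta)\le C\exp(-cn^{1/16}).\]
\end{The}

We do not prove the law of large numbers for a general nestling walk at $\rho=\rho_c$ in dimension three. This exception disappears when the two step laws are mirror images of each other.

\begin{Cor}\label{C:sym}
Let $d\ge3$ and $\gamma_0(x)=\gamma_1(-x)$ for all $x$. Then $\rho_c=\frac12$, Theorem~\ref{T:LLN} holds with $\mathcal R=(0,1)$, and $v(\rho)=0$ if and only if $\rho=\frac12$.
\end{Cor}

All three statements are deduced from Theorem~\ref{T:main} in Section~\ref{ss:main}.

\subsection{Discussion}

\subsubsection{Related works}

Laws of large numbers under cone-mixing and related uniform conditions were proved by Avena, den Hollander and Redig \cite{AHR} and by Redig and V\"ollering \cite{RV}. Blondel, Hil\'ario and Teixeira \cite{BHT} allowed non-uniform, polynomially fast mixing for nearest-neighbour walks on $\Z$.

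For the exclusion process and for independent random walks on $\Z$, Hil\'ario, Kious and Teixeira \cite{HKT} proved the law of large numbers at all but two densities. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that the speed is strictly monotone, which leaves one exceptional density. Conchon-Kerjan and Palaniappan \cite{CP} treated a wider class of environments on $\Z$ at all but countably many densities, and drifted independent walks at all but one. In higher dimensions, independent random walks were treated at high density in \cite{BHSST}, and non-perturbatively for $d\ge5$ in \cite{BV}.

The setting closest to ours is that of Bethuelsen and Heydenreich \cite{BH}. They consider walks with two step laws on attractive spin systems, in any dimension. They obtain a law of large numbers when the system starts from a constant configuration, or eventually agrees with such a system inside a space-time cone. This covers the supercritical contact process, studied earlier on $\Z$ in \cite{dHS,MV}. It does not cover the non-trivial equilibria of the voter model, for which the constant configurations are absorbing. We are not aware of an earlier law of large numbers for these equilibria. For static i.i.d.\ environments with two values, Holmes and Salisbury proved monotonicity of the velocity in \cite{HS}, and recently that it is deterministic in every dimension \cite{HS26}.

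\subsubsection{Open questions}

\textbf{1) The critical density in dimension three.} Theorem~\ref{T:main} shows that a jump of the velocity at $\rho_c$, if there is one, must start or end at $0$. We expect that there is none. This would give \eqref{eq:LLN} at $\rho_c$ as well.

\noindent\textbf{2) Extreme densities.} We do not show that $a(\rho)\to0$ as $\rho\to0$. Accordingly, outside the symmetric case we do not exclude that $\rho_c\in\{0,1\}$.

\subsection{Overview of the proof}

We study the number $N_n$ of ones seen by the walk before time $n$. Following \cite{HS,BH}, we read the steps of each type from a separate list. Then $N$ becomes one of a family of non-crossing paths in a plane, and it is monotone in $\eta$.

\medskip\noindent\textbf{First part: strict monotonicity.} We use the technique of \cite{CKR} of comparing a finite-size error with a finite-size gain, and of keeping a slower coupling in reserve for when a faster one fails. After a small change of density, restarting the environment in a block of length $L$ changes the mean of $N_L$ by $O((\log\log L)^6)$. This error is so small that one favourable event per block outweighs it. The event is that the walk stands at the centre of a small box filled with ones in the denser environment and with zeros in the sparser one. Strict monotonicity follows. As in \cite{CP}, one also gets the law of large numbers wherever the resulting monotone function does not jump.

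The input is a coupling that orders two voter models of different densities. For conservative systems such couplings are built by matching particles \cite{BT,CKR}. Here we show instead that discrepancies of opposite signs annihilate under the basic coupling, fast enough for the minority sign to disappear.

\medskip\noindent\textbf{Second part: absence of jumps.} The density must now stay fixed. A walk reads only $H$ opinions in time $H$. We use this to bound in $L^2$ the likelihood ratio between what several distant walks see and what they would see in independent voter models. We then adapt the trapping argument of \cite{BHT,HKT}: if slow paths are likely at many scales, they hold back the fast ones. Our decoupling loses a power of $\log H$ smaller than one, so the delays at successive scales still have a divergent sum.

\subsection{Organization of the paper}

Section~\ref{s:setup} sets up the model. Section~\ref{s:main} states the two properties of the voter model and reduces all results to three propositions, which are proved in Sections~\ref{s:approx}, \ref{s:gain} and~\ref{s:jumps}. The two properties are proved in Section~\ref{s:voter}. Appendix~\ref{s:app} contains the concentration estimates.

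\section{Setup and useful facts}\label{s:setup}

\subsection{Notation}

We write $|\cdot|$ for the supremum norm and $B_R=\{x\in\Z^d:|x|\le R\}$. Fix $D\ge1$ such that $\gamma_0,\gamma_1$ are supported in $B_D$. The rate-one simple random walk has generator $\Delta$, semigroup $P_s$ and kernel $p_s(x,y)\le C(1+s)^{-d/2}$. We set
\[V(a)=am_1+(1-a)m_0 .\]
Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $d,\gamma_0,\gamma_1$ and on the parameters fixed in a statement, but not on the scales.

\subsection{The environment}\label{ss:env}

We recall some standard constructions; see \cite{HL} and \cite[Chapters~III and~V]{Lig}. Each site has a rate-one Poisson clock on $\mathbb R$, and copies a uniformly chosen neighbour when it rings. Tracing these choices backwards from a space-time point gives its \emph{lineage}. Lineages are coalescing simple random walks.

Let $u\in[0,\infty]$. Put two space-time points after time $-u$ in the same class if their lineages meet no earlier than time $-u$. Give the classes independent uniform labels in $[0,1]$, and let $\eta_t(x)=1$ if the label of $(x,t)$ is at most $\rho$. We call the resulting law $\P^{\rho,u}$. For $u<\infty$ it is the voter model started at time $-u$ from independent Bernoulli$(\rho)$ opinions. As $u\to\infty$ it converges weakly to the stationary law $\P^{\rho,\infty}=\P^\rho$. The labels couple all densities monotonically. We write $\P^\xi$ for the voter model started at time $0$ from a configuration $\xi$, so that $\E^\xi\eta_t=P_t\xi$.

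The \emph{basic coupling} of two voter models $\eta,\eta'$ is the following Markov process. When the clock of $x$ rings, draw a uniform variable $U\in[0,1]$. Set $\eta(x)=1$ if $U$ is at most the proportion of neighbours of $x$ with $\eta=1$, and $\eta(x)=0$ otherwise. Update $\eta'(x)$ by the same rule with the same $U$. This coupling preserves the relation $\eta\le\eta'$.

We measure the local density of $\xi$ by the averages $P_s\xi$. The next lemma is proved in Appendix~\ref{s:app}.

\begin{Lem}\label{L:conc}
For each $\delta>0$ there is $c>0$ such that, for all $s\ge1$, $t\ge0$ and all $x,\xi,\rho,u$,
\begin{align}
\P^\xi\big(|P_s\eta_t(x)-P_{s+t}\xi(x)|>\delta\big)&\le2e^{-c\sqrt s},\label{eq:conc1}\\
\P^{\rho,u}\big(|P_s\eta_t(x)-\rho|>\delta\big)&\le4e^{-c\sqrt s}.\label{eq:conc2}
\end{align}
One can take $c=c(d)\,\delta^2$.
\end{Lem}

\subsection{Random walk}

The following construction is from \cite{HS,BH}; see \cite{HS26} for its planar form. Let $Y^0,Y^1$ be random walks from the origin with step laws $\gamma_0,\gamma_1$, independent of each other and of all environments. We call them the \emph{streams}. For $(k,n)$ in $\bL=\{(k,n)\in\Z^2:0\le k\le n\}$, put
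\[\varphi(k,n)=Y^1_k+Y^0_{n-k}\in B_{Dn}.\]
The \emph{path} in $\eta$ from $w=(k,n)\in\bL$ is defined by
\[N^w_n=k,\qquad N^w_{j+1}=N^w_j+\eta_j(X^w_j),\qquad\text{where }X^w_j=\varphi(N^w_j,j),\quad j\ge n .\]
We drop the superscript when $w=(0,0)$, and we set
\[f_n(\xi)=\E^\xi[N_n],\qquad F_\rho(n)=\E^\rho[N_n].\]

\begin{Lem}\label{L:paths}
Let $w=(k,n)\in\bL$.
\begin{enumerate}
\item[(i)] Suppose that $\eta_j\le\eta'_j$ on $B_{Dj}$ for all integers $n\le j<n'$, and let $k\le k'\le n$. Then, up to time $n'$, the path in $\eta$ from $(k,n)$ is at most the path in $\eta'$ from $(k',n)$.
\item[(ii)] Let $\cG_j$ be generated by the environments up to time $j$, by $N^w$ up to time $j$, by $Y^1$ up to index $N^w_j$ and by $Y^0$ up to index $j-N^w_j$. The remaining increments of the streams have their original law, and are independent of $\cG_j$ and of the environments.
\end{enumerate}
\end{Lem}

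\begin{proof}
(i) The difference between the paths changes by at most one per step. When it is zero, both paths read the same site of $B_{Dj}$, so it cannot become negative.

(ii) Fix a deterministic path from $w$ to $(l,j)$. Given the environments, the event that $N^w$ follows it depends only on $Y^1$ up to index $l$ and $Y^0$ up to index $j-l$. Sum over such paths.
\end{proof}

By (ii), $X$ satisfies \eqref{eq:walk}. Suppose that $\eta'$ is $\eta$ itself, or is joined to $\eta$ by the basic coupling. Then (ii) and the Markov property show that, for $n'\ge j$,
\begin{equation}\label{eq:restart}
\parbox{0.8\textwidth}{given $\cG_j$, the path in $\eta'$ from $(N^w_j,j)$ has mean increment $f_{n'-j}(\eta'_j(X^w_j+\cdot))$ between times $j$ and $n'$.}
\end{equation}
This extends to stopping times by decomposing over their values. Also, by translation invariance, the increments of $N^{(k,n)}$ under $\P^{\rho,u}$ have the law of those of $N$ under $\P^{\rho,u+n}$.

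Exchanging the two opinions, and with them $\gamma_0$ and $\gamma_1$, replaces $\rho$ by $1-\rho$ and $N_n$ by $n-N_n$. Every bound below therefore has a \emph{mirror image} in the opposite direction.

Finally, the walk cannot seek out regions of atypical density. The following bound is uniform in time; it is also proved in Appendix~\ref{s:app}.

\begin{Lem}\label{L:seen}
For each $\delta>0$ there are $c,C$ such that, for all $\rho$ and all integers $n\ge0$, $s,R\ge1$,
\[\P^\rho\big(\exists x\in X_n+B_R:\ |P_s\eta_n(x)-\rho|>\delta\big)\le CR^de^{-c\sqrt s}.\]
\end{Lem}

\section{Main results}\label{s:main}

\subsection{Coupling and decoupling properties of the environment}\label{ss:props}

Both propositions of this subsection are proved in Section~\ref{s:voter}. The first turns an inequality between local densities into a pointwise inequality.

\begin{Prop}[Ordering]\label{P:order}
For each $\eps\in(0,\frac12)$ there are $c,C$ such that the following holds. Let $s\ge1$ and $R\ge s^2$ be integers, and suppose that $P_s(\xi'-\xi)\ge\eps$ on $B_{R^2}$. Then, under the basic coupling started from $(\xi,\xi')$,
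\[\P\big(\eta_j\le\eta'_j\text{ on }B_{DR}\text{ for all integers }s^2\le j\le R\big)\ge1-CR^{d+1}e^{-c\sqrt s}.\]
\end{Prop}

The second involves a single density. To a large integer $H$ we associate
\begin{equation}\label{eq:Hscales}
\begin{gathered}
\Lambda=\log H,\qquad r=\lfloor\Lambda^{0.01}\rfloor,\qquad M=\lfloor\Lambda^{0.85}\rfloor,\qquad K=\lfloor\Lambda^4\rfloor,\\
T=T(H)=\begin{cases}H^2\Lambda^{0.6}&\text{if }d=3,\\ H\Lambda^{0.6}&\text{if }d\ge4.\end{cases}
\end{gathered}
\end{equation}
For $w=(k,n)\in\bL$ let $Z(w)=N^w_{n+H}-k$. A compact interval $J\subset(0,1)$ is \emph{admissible} if $d\ge4$, or if $V$ does not vanish on $J$. Points $w_g=(k_g,n_g)\in\bL$, $1\le g\le j$, are \emph{$J$-separated} if $n_j\le KH$ and
\[n_{g+1}-n_g\ge MH,\qquad\frac{k_{g+1}-k_g}{n_{g+1}-n_g}\in J,\qquad1\le g<j .\]

\begin{Prop}[Decoupling]\label{P:dec}
Let $J$ be admissible and let $I\subset(0,1)$ be compact. For all large $H$, all $\rho\in I$ and all $A\subset\Z$, the following hold.
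\begin{enumerate}
\item[(i)] Let $q=\sup_{T\le u'\le2T}\P^{\rho,u'}(N_H\in A)$. If $u\in[T,\infty]$, $j\le r$ and $w_1,\dots,w_j$ are $J$-separated, then
\[\P^{\rho,u}\big(Z(w_g)\in A\text{ for all }g\big)\le2q^{j/2}+\Lambda^{-500}.\]
\item[(ii)] If $T\le u'\le2T$, then $|\P^{\rho,u'}(N_H\in A)-\P^\rho(N_H\in A)|\le\frac16$.
\end{enumerate}
\end{Prop}

\subsection{Main result}\label{ss:main}

Let $\alo(\rho)$ and $\aup(\rho)$ be the lower and upper limits of $F_\rho(n)/n$. For $\rho\in(0,1)$, define
\begin{equation}\label{eq:apm}
a_-(\rho)=\sup_{\rho'<\rho}\alo(\rho'),\qquad a_+(\rho)=\inf_{\rho'>\rho}\aup(\rho').
\end{equation}
By Lemma~\ref{L:paths}(i), $\alo$ and $\aup$ are non-decreasing. Hence $a_-\le a_+$, the function $a_-$ is left-continuous and $a_+$ is right-continuous.

\begin{The}\label{T:main}
Let $d\ge3$ and $\rho\in(0,1)$.
\begin{enumerate}
\item[(i)] One has $0<a_-(\rho)\le a_+(\rho)<a_-(\rho')\le1$ for all $\rho'\in(\rho,1)$.
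\item[(ii)] For each $\delta>0$ there are $c,C$ such that, for all $n\ge1$ and $u\in[0,\infty]$,
\[\P^{\rho,u}\big(N_n/n\notin[a_-(\rho)-\delta,a_+(\rho)+\delta]\big)\le C\exp(-cn^{1/16}).\]
\item[(iii)] If $a_-(\rho)<a_+(\rho)$, then $d=3$ and $V$ vanishes at $a_-(\rho)$ or at $a_+(\rho)$.
\end{enumerate}
\end{The}

\begin{proof}[Proof of Theorems~\ref{T:threshold} and~\ref{T:LLN}]
Since $X_n=Y^1_{N_n}+Y^0_{n-N_n}$, Hoeffding's inequality and a union bound over the value of $N_n$ give
\begin{equation}\label{eq:XN}
\P^\rho\big(|X_n/n-V(N_n/n)|>\delta\big)\le Ce^{-cn}.
\end{equation}
In the nestling case, $V(a)=(a-a_0)(m_1-m_0)$ for some $a_0\in(0,1)$. Let $\rho_c=\sup\{\rho:a_+(\rho)<a_0\}$, with $\sup\emptyset=0$. By (i), $a_+(\rho)<a_0$ for $\rho<\rho_c$, and $a_-(\rho)>a_0$ for $\rho>\rho_c$. Theorem~\ref{T:threshold} now follows from (ii) and \eqref{eq:XN}.

In the non-nestling case, $V$ has no zero in $(0,1)$. So in all cases (iii) gives $a_-=a_+$ on $\mathcal R$. Call the common value $a$. It is strictly increasing by (i), and continuous by the one-sided continuity of $a_\pm$. The deviation bound follows from (ii) and \eqref{eq:XN}, and \eqref{eq:LLN} from the Borel--Cantelli lemma.
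\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sym}]
Here $m_0=-m_1$, so $a_0=\frac12$. Reflecting space and exchanging opinions shows that $F_\rho(n)+F_{1-\rho}(n)=n$. Thus $a_-(\frac12)+a_+(\frac12)=1$. If these two numbers were distinct, neither would equal $\frac12$, contradicting (iii). So both equal $\frac12$. By (i), $\rho_c=\frac12$, and the previous proof applies on all of $(0,1)$.
\end{proof}

\subsection{Key propositions and proof of Theorem~\ref{T:main}}

To a large integer $L$ we associate
\begin{equation}\label{eq:Lscales}
s_0=\lceil(\log\log L)^3\rceil,\qquad s_1=\lceil(\log L)^3\rceil,\qquad t_0=s_0^2,\qquad t_1=s_1^2 .
\end{equation}

\begin{Prop}[Finite-range approximation]\label{P:approx}
Let $0<\rho<\rho'<1$. For all large $L$,
\begin{equation}\label{eq:approx}
\alo(\rho')\ge\frac{F_\rho(L)-2t_0}{L},\qquad\aup(\rho)\le\frac{F_{\rho'}(L)+2t_0}{L}.
\end{equation}
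Moreover, for each $b>\aup(\rho')$ there are $c,C$ such that, for all $n\ge1$ and $u\in[0,\infty]$,
\begin{equation}\label{eq:tail}
\P^{\rho,u}(N_n>bn)\le C\exp(-cn^{1/16}).
\end{equation}
\end{Prop}

\begin{Prop}[Quantitative monotonicity]\label{P:gain}
Let $0<\rho<\rho'<1$. For all large $L$,
\[F_{\rho'}(L)-F_\rho(L)\ge t_0^2/4 .\]
\end{Prop}

For the last proposition, let $H_0=100$, $\Lambda_k=\log H_k$ and $H_{k+1}=\lfloor\Lambda_k^4\rfloor H_k$. Since $1\le\Lambda_{k+1}-\Lambda_k\le4\log\Lambda_k$, we have $k\le\Lambda_k\le Ck\log k$ for $k\ge2$. Therefore
\begin{equation}\label{eq:series}
\sum_k\Lambda_k^{-2}<\infty,\qquad\sum_k\Lambda_k^{-0.9}=\infty .
\end{equation}

\begin{Prop}[Slow scales are rare]\label{P:jump}
Let $\rho\in(0,1)$ and $0<\mu<a_+(\rho)$, and suppose that $[\mu,a_+(\rho)]$ is admissible. Then
\begin{equation}\label{eq:rare}
\sum_k\Lambda_k^{-0.9}\,\mathbf 1\big\{\P^\rho(N_{H_k}\le\mu H_k)\ge\tfrac12\big\}<\infty .
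\end{equation}
\end{Prop}

The proof of Proposition~\ref{P:jump} uses parts (i) and (ii) of Theorem~\ref{T:main}, which do not depend on it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $\rho<\rho_1<\rho_2<\rho'$ and $L$ large, Propositions~\ref{P:approx} and~\ref{P:gain} give
\begin{equation}\label{eq:strict}
\alo(\rho')-\aup(\rho)\ge\frac{F_{\rho_2}(L)-F_{\rho_1}(L)-4t_0}{L}>0 .
\end{equation}
Applying this to intermediate densities yields $a_+(\rho)\le\aup(\rho_1)<\alo(\rho_2)\le a_-(\rho')$, and likewise $a_-(\rho)>0$. This is (i). Part (ii) follows from \eqref{eq:apm}, \eqref{eq:tail} and its mirror image.

Suppose that (iii) fails. Then we can choose $a_-(\rho)<\mu_-<\mu_+<a_+(\rho)$ such that $[a_-(\rho),\mu_-]$ and $[\mu_+,a_+(\rho)]$ are both admissible. For each $k$, one of the events $\{N_{H_k}\le\mu_+H_k\}$ and $\{N_{H_k}\ge\mu_-H_k\}$ has probability at least $\frac12$. Proposition~\ref{P:jump} and its mirror image then give $\sum_k\Lambda_k^{-0.9}<\infty$, which contradicts \eqref{eq:series}.
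\end{proof}

\section{Finite-range approximation}\label{s:approx}

This section proves Proposition~\ref{P:approx}. Recall \eqref{eq:Lscales}, and put $R_0=t_1$ and $R_1=L$. For $i=0,1$ and any fixed $c,C$,
\begin{equation}\label{eq:small}
R_i\ge s_i^2\text{ for large }L,\qquad\text{and}\qquad R_i^Ce^{-c\sqrt{s_i}}\to0\text{ as }L\to\infty .
\end{equation}
Define sets of dense and of sparse configurations by
\[\cD_i(\theta,\nu)=\{\xi:P_{s_i}\xi\ge\theta\text{ on }B_{\nu R_i^2}\},\qquad\cS_i(\theta,\nu)=\{\xi:P_{s_i}\xi\le\theta\text{ on }B_{\nu R_i^2}\}.\]
These properties persist for a time $t_1$. Fix $\eps>0$ and $\nu>\nu'>0$. If $L$ is large, $\xi\in\cD_i(\theta,\nu)$ and $t\le t_1$, then $P_tP_{s_i}\xi\ge\theta-\eps/2$ on $B_{\nu'R_i^2+Dt_1}$. By \eqref{eq:conc1}, \eqref{eq:small} and a union bound,
\begin{equation}\label{eq:persist}
\P^\xi\big(\eta_t(x+\cdot)\in\cD_i(\theta-\eps,\nu')\text{ for all }x\in B_{Dt_1}\big)\ge1-R_i^{-2}.
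\end{equation}

We first compare a dense initial condition with equilibrium using a single scale.

\begin{Lem}\label{L:one}
Let $0<\rho<\rho+\eps<1$ and let $L$ be large. Suppose that $s\in[s_1,L^{1/4}]$ is an integer and that $P_s\xi\ge\rho+\eps$ on $B_{L^2}$. Then $f_n(\xi)\ge F_\rho(n)-2s^2$ for all $n\le L$.
\end{Lem}

\begin{proof}
We may assume that $n>s^2$. Start $\eta$ from $\xi$, start $\eta^\circ$ from the equilibrium of density $\rho$, and run the basic coupling. By \eqref{eq:conc2}, $P_s\eta^\circ_0\le\rho+\eps/2$ on $B_{L^2}$ except with probability $CL^{2d}e^{-c\sqrt s}$. So by Proposition~\ref{P:order} and \eqref{eq:small}, with probability at least $1-1/L$ we have $\eta^\circ_j\le\eta_j$ on $B_{DL}$ for all integers $s^2\le j\le L$.

On this event, Lemma~\ref{L:paths}(i) gives $N_n\ge N^\circ_n$, where $N^\circ$ is the path in $\eta^\circ$ from $(0,s^2)$. Hence $f_n(\xi)\ge F_\rho(n-s^2)-1\ge F_\rho(n)-s^2-1$.
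\end{proof}

Using two scales makes the error much smaller.

\begin{Lem}\label{L:two}
Let $0<\rho<\rho+\eps<1$ and let $L$ be large. Let $\xi$ be a random configuration such that $\P(\xi\notin\cD_i(\rho+\eps,2))\le R_i^{-2}$ for $i=0,1$. Then $\E f_n(\xi)\ge F_\rho(n)-2t_0$ for all $n\le L$.
\end{Lem}

\begin{proof}
We may assume that $n>t_0$. Couple $\eta$ and $\eta^\circ$ as above, with streams independent of both, and let $N^\circ$ now be the path in $\eta^\circ$ from $(0,t_0)$. Since $\E N^\circ_n\ge F_\rho(n)-t_0$, it suffices to show that
\begin{equation}\label{eq:minusone}
\E[N_n-N^\circ_n]\ge-1 .
\end{equation}
Let $A_i$ be the event that $\eta^\circ_j\le\eta_j$ on $B_{DR_i}$ for all integers $t_i\le j\le R_i$. The hypothesis, \eqref{eq:conc2}, Proposition~\ref{P:order} and \eqref{eq:small} give $\P(A_i^c)\le2R_i^{-2}$. If $n\le t_1$, then $N_n\ge N^\circ_n$ on $A_0$, and \eqref{eq:minusone} follows.

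Let $n>t_1$. On $A_0\cap A_1$ we have $N_n\ge N^\circ_n$. To handle $A_0^c$, let $E$ be the event that, for all $x\in B_{Dt_1}$,
\[\eta_{t_1}(x+\cdot)\in\cD_1(\rho+\tfrac34\eps,1)\qquad\text{and}\qquad\eta^\circ_{t_1}(x+\cdot)\in\cS_1(\rho+\tfrac14\eps,1).\]
By the hypothesis, \eqref{eq:persist} and \eqref{eq:conc2}, $\P(E^c)\le3L^{-2}$. The event $G=A_0^c\cap E$ depends only on the environments up to time $t_1$. Apply \eqref{eq:restart} to each of the two paths separately. Lemma~\ref{L:one} and its mirror image, at density $\rho+\eps/2$ and with $s=s_1$, then give
\begin{align*}
\E[N_n-N_{t_1};G]&\ge\big(F_{\rho+\eps/2}(n-t_1)-2t_1\big)\P(G),\\
\E[N^\circ_n-N^\circ_{t_1};G]&\le\big(F_{\rho+\eps/2}(n-t_1)+2t_1\big)\P(G).
\end{align*}
Since $N_{t_1}-N^\circ_{t_1}\ge-t_1$, we conclude that
\[\E[N_n-N^\circ_n]\ge-5t_1\P(A_0^c)-L\,\P(A_1^c)-L\,\P(E^c)\ge-1 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:approx}]
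Let $\eps=(\rho'-\rho)/2$. By Lemma~\ref{L:seen} and \eqref{eq:small}, the configuration $\eta_{jL}(X_{jL}+\cdot)$ under $\P^{\rho'}$ satisfies the hypothesis of Lemma~\ref{L:two}, for every $j\ge0$. By \eqref{eq:restart},
\[F_{\rho'}((j+1)L)-F_{\rho'}(jL)\ge F_\rho(L)-2t_0 .\]
Summing over $j$ gives the first inequality in \eqref{eq:approx}. The second is its mirror image.

For \eqref{eq:tail}, choose $\delta>0$ with $b-3\delta>\aup(\rho')$. For large $n$, take $L=\lfloor\sqrt n\rfloor$ and $s=\lfloor L^{1/4}\rfloor$. By \eqref{eq:conc2}, outside an event of probability at most $C\exp(-cn^{1/16})$ we have $P_s\eta_j\le\rho'-\eps$ on $B_{(D+1)n}$ for all integers $0\le j\le n$. In that case, \eqref{eq:restart} and the mirror image of Lemma~\ref{L:one} give, for all $j\le n/L$,
\[\E^{\rho,u}[N_{(j+1)L}-N_{jL}\mid\cG_{jL}]\le F_{\rho'}(L)+2s^2\le(b-2\delta)L .\]
By Azuma's inequality, the sum of the first $\lfloor n/L\rfloor$ increments exceeds the sum of their conditional means by $\delta n$ with probability at most $\exp(-\delta^2n/(2L))$. The last incomplete block contributes at most $L\le\delta n$.
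\end{proof}

\section{Quantitative monotonicity}\label{s:gain}

This section proves Proposition~\ref{P:gain}. Fix $\rho<\rho'$, let $\eps=(\rho'-\rho)/8$, and let $L$ be large.

\subsection{Favourable pairs}

Call a pair $(\xi,\xi')$ \emph{favourable} if
\begin{enumerate}
\item[(F1)] $\xi=0$ and $\xi'=1$ on $B_{t_0^3}$;
\item[(F2)] $\xi\in\cS_0(\rho+2\eps,3)$ and $\xi'\in\cD_0(\rho'-2\eps,3)$;
\item[(F3)] $\xi\in\cS_1(\rho+2\eps,3)$ and $\xi'\in\cD_1(\rho'-2\eps,3)$.
\end{enumerate}

\begin{Lem}\label{L:fav}
If $(\xi,\xi')$ is favourable and $t_0^2\le n\le L$, then $f_n(\xi')-f_n(\xi)\ge t_0^2/2$.
\end{Lem}

\begin{proof}
For $j\le t_0^2$ and $x\in B_{Dt_0^2}$, (F1) gives $\P^{\xi'}(\eta_j(x)=0)=P_j(1-\xi')(x)\le e^{-t_0}$. A union bound yields $\E^{\xi'}N_{t_0^2}\ge t_0^2-1$.

Let $\bar\rho=(\rho+\rho')/2$, so that $\rho'-3\eps=\bar\rho+\eps$. By (F2), (F3) and \eqref{eq:persist}, the environment seen from the walk at time $t_0^2$ satisfies the hypothesis of Lemma~\ref{L:two} at density $\bar\rho$. Together with \eqref{eq:restart}, this gives
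\[f_n(\xi')\ge t_0^2-1+F_{\bar\rho}(n-t_0^2)-2t_0 .\]
The mirror image of the argument gives $f_n(\xi)\le1+F_{\bar\rho}(n-t_0^2)+2t_0$. Subtract the two bounds.
\end{proof}

Now let $\eta\le\eta'$ be stationary voter models of densities $\rho,\rho'$, started from an ordered pair and run under the basic coupling. Let $N$ and $X$ be the path and the walk in $\eta$. Let $\tau$ be the first integer $n$ such that $(\eta_n(X_n+\cdot),\eta'_n(X_n+\cdot))$ is favourable.

\begin{Lem}\label{L:hit}
One has $\P(\tau\le L/2)\ge\frac12$.
\end{Lem}

\begin{proof}
Let $G_n\in\cG_n$ be the event that $\eta_n(X_n+\cdot)\in\cS_1(\rho+\eps/2,3)$ and $\eta'_n(X_n+\cdot)\in\cD_1(\rho'-\eps/2,3)$. It implies (F3) at time $n$. By \eqref{eq:conc2} and a union bound, $G_n$ holds for all $n\le L$ with probability at least $1-1/L$. We claim that, on $G_n$,
\begin{equation}\label{eq:trial}
\P\big(\text{the pair seen from the walk at time $n+t_1$ satisfies (F1), (F2)}\bigm|\cG_n\big)\ge L^{-1/2}.
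\end{equation}
Applying this at the multiples of $t_1$ gives $\P(\tau>L/2)\le1/L+(1-L^{-1/2})^{\lfloor L/(2t_1)\rfloor}$, which proves the lemma.

Put $n'=n+t_1$ and $\vartheta=t_1^{-3d}$. Since $s_0+t_1-\vartheta\ge s_1$, on $G_n$ we have $P_{s_0+t_1-\vartheta}\eta'_n\ge\rho'-\frac34\eps$ on $X_n+B_{5t_1^2}$, and the analogous upper bound for $\eta_n$. By \eqref{eq:conc1} and \eqref{eq:small}, with conditional probability at least $\frac12$,
\begin{equation}\label{eq:before}
P_{s_0}\eta_{n'-\vartheta}\le\rho+\eps\quad\text{and}\quad P_{s_0}\eta'_{n'-\vartheta}\ge\rho'-\eps\qquad\text{on }X_n+B_{5t_1^2}.
\end{equation}
Condition further on the environments up to time $n'-\vartheta$ and on $z=X_{n'}$, and assume \eqref{eq:before}. The point $z$ is determined by the streams and by $\eta$ up to time $n'-1$, so the updates during $(n'-\vartheta,n']$ keep their original law.

Call a site \emph{positive} if $\eta=0$ and $\eta'=1$ there. By \eqref{eq:before}, $P_{s_0}(\eta'-\eta)(z)\ge6\eps$ at time $n'-\vartheta$, so $z+B_{t_0^3}$ then contains a positive site. Order the other $m\le Ct_0^{3d}$ sites of this box so that each is adjacent to that site or to an earlier one. Since $\eta\le\eta'$, a site with a positive neighbour becomes positive with probability at least $1/(2d)$ when it is updated.

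Consider the event that, during $(n'-\vartheta,n']$, these $m$ sites are updated once each and in this order, all become positive, and no other update occurs in $z+B_{4t_1^2}$. Its probability is at least
\[\exp\big(-\vartheta|B_{4t_1^2}|\big)\,\frac{\vartheta^m}{m!}\,(2d)^{-m}\ge\exp\big(-Ct_0^{3d}\log\log L\big)\ge2L^{-1/2}.\]
On this event (F1) holds at time $n'$. Moreover, on $z+B_{4t_1^2}$ the configuration $\eta$ has only decreased and $\eta'$ has only increased. Changes outside this box affect the $P_{s_0}$-averages on $z+B_{3t_1^2}$ by less than $\eps$. So (F2) follows from \eqref{eq:before}, and \eqref{eq:trial} is proved.
\end{proof}

\subsection{Proof of Proposition~\ref{P:gain}}

Let $N'$ be the path in $\eta'$ from $(0,0)$. By Lemma~\ref{L:paths}(i), $N'\ge N$, and after time $\tau$ the path $N'$ is at least the path in $\eta'$ from $(N_\tau,\tau)$. By \eqref{eq:restart} and Lemmas~\ref{L:fav} and~\ref{L:hit},
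\begin{align*}
F_{\rho'}(L)-F_\rho(L)&\ge\E[N'_L-N_L;\ \tau\le L/2]\\
&\ge\E\big[f_{L-\tau}(\eta'_\tau(X_\tau+\cdot))-f_{L-\tau}(\eta_\tau(X_\tau+\cdot));\ \tau\le L/2\big]\ge t_0^2/4 .\tag*{\qed}
\end{align*}

\section{Absence of jumps}\label{s:jumps}

This section proves Proposition~\ref{P:jump}. Let $\rho$ and $\mu$ be as in its statement. Choose an admissible interval $J=[\mu_*,\beta_*]$ that contains $[\mu,a_+(\rho)]$ in its interior. Choose $\rho_1\in(\rho,1)$ with $a_+(\rho_1)<\beta_*$, and let $I=[\rho,\rho_1]$. By Theorem~\ref{T:main}(ii) at $\rho_1$ and monotonicity in the density,
\begin{equation}\label{eq:apriori}
\P^{\sigma,u}(N_n>\beta_*n)\le C\exp(-cn^{1/16})\qquad\text{for all }\sigma\in I,\ u\in[0,\infty],\ n\ge1 .
\end{equation}
With the notation \eqref{eq:Hscales}, define
\[\pi_\sigma(H,\beta)=\sup_{u\in[T(H),\infty]}\P^{\sigma,u}(N_H>\beta H).\]
An upper bound on the slope passes to the next scale at a small cost. It improves if slow paths are likely.

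\begin{Lem}\label{L:step}
Let $H$ be large, $\sigma\in I$ and $\beta\in[\mu,\beta_*]$, and suppose that $\pi_\sigma(H,\beta)\le\Lambda^{-100}$. Then
\[\pi_\sigma(KH,\beta'\wedge\beta_*)\le\tfrac12(\log(KH))^{-100}\]
holds with $\beta'=\beta+\Lambda^{-2}$. If in addition $\P^\sigma(N_H\le\mu H)\ge\frac12$, it holds with
\[\beta'=\beta-(\beta-\mu)\Lambda^{-0.9}+\Lambda^{-2}.\]
\end{Lem}

\begin{proof}
By \eqref{eq:apriori}, it suffices to bound $\pi_\sigma(KH,\beta')$. We work under $\P^{\sigma,u}$ with $u\ge T(KH)\ge T(H)$.

We build a barrier $w_i=(k_i,iH)$, $0\le i\le K$, with $k_0=0$. Call $i$ \emph{slow} if $Z(w_i)\le\mu H$, \emph{fast} if $Z(w_i)>\beta H$, and \emph{normal} otherwise. Set
\[k_{i+1}-k_i=\begin{cases}\lfloor\mu H\rfloor&\text{if $i$ is slow,}\\ \lfloor\beta H\rfloor&\text{if $i$ is normal,}\\ \lfloor\beta_*H\rfloor&\text{if $i$ is fast.}\end{cases}\]
The points $w_0,\dots,w_{K-1}$ lie in a deterministic set $\mathcal W\subset\bL$ with at most $K^3\le\Lambda^{12}$ elements. The slope between any two barrier points belongs to $J$. Consider the following events.
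\begin{enumerate}
\item[$E_1$:] Some $w\in\mathcal W$ has $Z(w)>\beta_*H$.
\item[$E_2$:] Three $J$-separated points of $\mathcal W$ all have $Z>\beta H$.
\item[$E_3$:] For some $w=(k,n)\in\mathcal W$ with $n+rMH\le KH$, the $r$ points $w+gM(\lfloor\beta H\rfloor,H)$, $0\le g<r$, all have $Z>\mu H$.
\end{enumerate}
By \eqref{eq:apriori} and Proposition~\ref{P:dec}(i),
\[\P(E_1)\le C\Lambda^{12}\exp(-cH^{1/16}),\qquad\P(E_2)\le\Lambda^{36}(2\Lambda^{-150}+\Lambda^{-500}).\]
Under the additional hypothesis, the two parts of Proposition~\ref{P:dec} also give
\[\P(E_3)\le\Lambda^{12}\big(2(2/3)^{r/2}+\Lambda^{-500}\big).\]
All three bounds are $o(\Lambda^{-100})$, and $\log(KH)\sim\Lambda$.

Outside $E_1$, Lemma~\ref{L:paths}(i) and induction on $i$ give $N_{iH}\le k_i$ for all $i\le K$. Outside $E_2$, no three fast indices are at mutual distances at least $M$, so there are at most $2M$ fast indices. If $S$ is the number of slow indices, it follows that outside $E_1\cup E_2$,
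\[\frac{N_{KH}}{KH}\le\beta+\frac{2M}{K}-(\beta-\mu)\frac SK .\]
Since $2M/K\le\Lambda^{-2}$, this proves the first assertion.

Outside $E_3$, there is no run of $rM$ consecutive normal indices. Among $\lfloor K/(rM)\rfloor$ disjoint runs of $rM$ indices, at most $2M$ contain a fast index, and each of the others contains a slow one. As $rM\le\Lambda^{0.86}$, this gives $S\ge K\Lambda^{-0.9}$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:jump}]
Suppose that the series in \eqref{eq:rare} diverges, and call its terms $\lambda_k$. For large $k_0$, \eqref{eq:apriori} gives $\pi_\rho(H_{k_0},\beta_*)\le\frac12\Lambda_{k_0}^{-100}$. Iterating Lemma~\ref{L:step}, we obtain numbers $\beta_k\in[\mu,\beta_*]$, $k\ge k_0$, with
\[\pi_\rho(H_k,\beta_k)\le\tfrac12\Lambda_k^{-100},\qquad\beta_{k+1}-\mu\le(1-\lambda_k)(\beta_k-\mu)+\Lambda_k^{-2}.\]
Since $\sum\lambda_k=\infty$ and $\sum\Lambda_k^{-2}<\infty$, we get $\beta_k\to\mu$. Let $\delta=(a_+(\rho)-\mu)/3$. Fix $k\ge k_0$ with $\beta_k\le\mu+\delta$ and $\sum_{l\ge k}\Lambda_l^{-2}\le\delta$.

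Up to time $H_k$ the walk discovers at most $H_k$ labels, each uniform and independent of what was found before. The walks at densities $\rho$ and $\sigma>\rho$ agree until a label in $(\rho,\sigma]$ is found. Hence
\[\pi_\sigma(H_k,\beta_k)\le\pi_\rho(H_k,\beta_k)+H_k(\sigma-\rho)\le\Lambda_k^{-100}\]
for some $\sigma\in(\rho,\rho_1]$. Iterating the first assertion of Lemma~\ref{L:step} at density $\sigma$ gives $\P^\sigma(N_{H_l}>(\mu+2\delta)H_l)\to0$ as $l\to\infty$. Thus $\alo(\sigma)\le\mu+2\delta<a_+(\rho)$. But \eqref{eq:apm} and \eqref{eq:strict} give $a_+(\rho)<\alo(\sigma)$, a contradiction.
\end{proof}

\section{Voter model and couplings}\label{s:voter}

It remains to prove the two propositions of Section~\ref{ss:props}.

\subsection{Proof of Proposition~\ref{P:order}}

Under the basic coupling, call a site \emph{positive} if $(\eta,\eta')=(0,1)$ there, and \emph{negative} if $(\eta,\eta')=(1,0)$. Let $\chi^+_t$ and $\chi^-_t$ be the indicator functions of these two sets of sites, and let $q_t=\E\chi^-_t$. We first treat the case where the hypothesis holds everywhere.

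\begin{Lem}\label{L:annih}
Let $\eps>0$. If $P_s(\xi'-\xi)\ge\eps$ on all of $\Z^d$, then $\sup_xq_t(x)\le Ce^{-c\sqrt s}$ for all $t\ge s^2$.
\end{Lem}

\begin{proof}
We may assume that $s$ is large.

\emph{Step 1: evolution equations.} Suppose that $x$ has $n_+$ positive and $n_-$ negative neighbours. After an update, $x$ is negative with probability $(n_--n_-\wedge n_+)/(2d)$, and positive with probability $(n_+-n_-\wedge n_+)/(2d)$. Let $\kappa_t(x)$ be the mean of $(n_-\wedge n_+)/(2d)$ at time $t$. Let $\phi_t(y,y')=\E[\chi^-_t(y)\chi^+_t(y')]$, which vanishes for $y=y'$. Then
\begin{align}
\partial_tq_t&=\Delta q_t-\kappa_t,\label{eq:q}\\
\partial_t\phi_t(y,y')&\ge(\Delta_y+\Delta_{y'})\phi_t(y,y')-\kappa_t(y)-\kappa_t(y'),\qquad y\ne y'.\label{eq:phi}
\end{align}
In particular, $\sup q_t$ is non-increasing in $t$.

Fix $t$ and $x$. Put $\bar q=\sup q_t$ and $S=2s+2$, and let $y,y'=x\pm e_1$. By \eqref{eq:q}, for $h\ge0$,
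\begin{equation}\label{eq:G}
G_h:=\bar q-q_{t+h}=P_hG_0+\int_0^hP_{h-h'}\kappa_{t+h'}\,dh',
\end{equation}
and both terms on the right are non-negative. Also $G_S\ge P_{S-h}G_h$ for $h\le S$, and $\kappa_{t+h}(x)\ge\phi_{t+h}(y,y')/(2d)$. Therefore
\begin{equation}\label{eq:GS}
G_S(x)\ge c\inf_{h\in[2s,2s+1]}\phi_{t+h}(y,y'),\qquad\sup_{h\in[2s,2s+1]}\big(G_h(y)+G_h(y')\big)\le CG_S(x).
\end{equation}

\emph{Step 2: a lower bound on $\phi$.} Fix $h\in[2s,2s+1]$. Let $W,W'$ be independent simple random walks from $y,y'$, with law $\mathbf P$, and let $\zeta$ be their meeting time. Since $d\ge3$, we have $\alpha:=\mathbf P(\zeta=\infty)>0$ and $\mathbf P(s<\zeta<\infty)\le Cs^{-1/2}$. Duhamel's formula for \eqref{eq:phi}, together with \eqref{eq:G} and $\phi_t\le\bar q$, gives
\begin{equation}\label{eq:duh}
\begin{split}
\phi_{t+h}(y,y')&\ge\mathbf E[\phi_t(W_h,W'_h);\zeta>h]-G_h(y)-G_h(y')\\
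&\ge\mathbf E[\phi_t(W_h,W'_h);\zeta>h/2]-Cs^{-1/2}\bar q-G_h(y)-G_h(y').
\end{split}
\end{equation}
We have $\chi^+_t\ge\eta'_t-\eta_t$, and $P_{h/2+t}(\xi'-\xi)\ge\eps$ everywhere. So \eqref{eq:conc1} shows that, for each $z'$, one has $P_{h/2}\chi^+_t(z')\ge\eps/2$ except with probability $4e^{-c\sqrt s}$. For all $z,z'$ it follows that
\[\E\big[P_{h/2}\chi^-_t(z)\,P_{h/2}\chi^+_t(z')\big]\ge\tfrac\eps2P_{h/2}q_t(z)-4e^{-c\sqrt s}.\]
The left side is the mean of $\phi_t(W_h,W'_h)$ given $(W_{h/2},W'_{h/2})=(z,z')$. By the Markov property at time $h/2$, and since $q_t=\bar q-G_0$,
\begin{align*}
\mathbf E[\phi_t(W_h,W'_h);\zeta>h/2]&\ge\tfrac\eps2\,\mathbf E[q_t(W_h);\zeta>h/2]-4e^{-c\sqrt s}\\
&\ge\tfrac\eps2\big(\alpha\bar q-G_h(y)\big)-4e^{-c\sqrt s}.
\end{align*}

\emph{Step 3: contraction.} Insert this into \eqref{eq:duh} and use both parts of \eqref{eq:GS}. For large $s$ we obtain $G_S(x)\ge c_0\bar q-Ce^{-c\sqrt s}$, with $c_0\in(0,1)$ depending only on $d$ and $\eps$. As $x$ is arbitrary,
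\[\sup q_{t+S}\le(1-c_0)\sup q_t+Ce^{-c\sqrt s}.\]
Iterate this $\lfloor s^2/S\rfloor\ge s/3$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:order}]
We may again assume that $s$ is large. Outside $B_{R^2/2}$, replace $\xi$ by $0$ and $\xi'$ by $1$. This can only increase $\xi'-\xi$, and it makes $P_s(\xi'-\xi)\ge\frac12$ outside $B_{R^2}$. So Lemma~\ref{L:annih} applies to the modified pair, and a union bound gives the claim for it.

Run the original and the modified pair with the same updates. If they differ at a site $x\in B_{DR}$ by time $R$, then some nearest-neighbour path of $m=\lfloor R^2/3\rfloor$ sites ending at $x$ has been updated in order during $[0,R]$. This has probability at most $(2dR)^m/m!\le e^{-R}$. A union bound over $x$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P:dec}}

We prove the two parts together. To the path from $w_g$ we attach a \emph{cut time} $c_g\ge-u$. In part (i), let $c_g=-T$ if $d=3$, and $c_g=n_g-T$ if $d\ge4$. In part (ii), take $j=1$, $w_1=(0,0)$, $u=\infty$ and $c_1=-u'$. Let $E$ be the event that $Z(w_g)\in A$ for all $g$. In Steps 1--3 we condition on the streams, and write $\P$ for the conditional version of $\P^{\rho,u}$.

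Put $x_g=\varphi(w_g)$, $\ell=H\Lambda^{0.81}$ and $\mathcal B_g=x_g+B_\ell$. The $g$-th path reads $H$ space-time points. They are within distance $DH$ of $x_g$, at times in $[c_g+T,c_g+3T]$. By \eqref{eq:Hscales} and the usual random walk tail bounds, a backward simple random walk from any of these points
\begin{equation}\label{eq:stay}
\text{stays in $\mathcal B_g$ down to time $c_g$, except with probability at most $H^{-10}$.}
\end{equation}

\medskip\noindent\emph{Step 1: exploration.} List the $n=jH$ points read by the paths in chronological order as $z_1,\dots,z_n$, and let $\omega_i=\eta(z_i)$. Let $g(i)$ be the index of the path that reads $z_i$. The point $z_i$ is a function of $\omega_1,\dots,\omega_{i-1}$.

Reveal the lineages and opinions of these points in turn. The lineage of $z_i$ is an independent backward simple random walk $W^i$ until it meets an earlier lineage, and then $\omega_i$ is the opinion of that lineage. If it meets none down to time $-u$, then $\omega_i$ is an independent Bernoulli$(\rho)$ variable. After the meeting, or after time $-u$, we extend $W^i$ independently, so that it is a simple random walk for all backward times. Let $\cF_i=\sigma(W^1,\omega_1,\dots,W^i,\omega_i)$, and define
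\[b^g_i(x)=\E[\eta_{c_g}(x)\mid\cF_i]-\rho,\qquad\|b\|_g^2=T^{-d/2}\sum_{x\in\mathcal B_g}b(x)^2 .\]
Let $\tau$ be the first $i\le n$ such that $\|b^{g(i)}_{i-1}\|_{g(i)}^2>\Lambda^{-0.01}/n$, with $\tau=\infty$ if there is none.

\medskip\noindent\emph{Step 2: the bias is small.} We show that
\begin{equation}\label{eq:tau}
\P(\tau<\infty)\le\Lambda^{-600}.
\end{equation}
Fix $g$. The sequence $(b^g_i)_i$ is a martingale starting at $0$. Let $h_i(x)$ be the conditional probability, given $W^i$, that an independent backward walk from $(x,c_g)$ meets $W^i$. A walk that avoids $W^i$ has the same outcome whether it is run against the first $i-1$ or the first $i$ lineages. Hence
\[|b^g_i-b^g_{i-1}|\le h_i .\]
For $m\ge1$, let $\mathcal V_m$ be the set of sites visited by $W^i$ during $[c_g-m,c_g-m+1]$, which is empty if $W^i$ starts at an earlier time. Its size is dominated by one plus a Poisson variable of mean one. A walk that visits a site during this interval stays there until its end with probability at least $e^{-1}$. Therefore
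\[h_i\le\sum_{m\ge1}\psi_m,\qquad\text{where }\psi_m(x)=e\sum_{y\in\mathcal V_m}p_m(x,y).\]
The heat kernel bound gives
\[\sup\psi_m\le C|\mathcal V_m|\,m^{-d/2},\qquad\sum_{x\in\mathcal B_g}\psi_m(x)\le C|\mathcal V_m|\,(1\wedge\ell^dm^{-d/2}).\]
Now use $\sum_{\mathcal B_g}h_i^2\le2\sum_{m\le m'}(\sum_{\mathcal B_g}\psi_m)\sup\psi_{m'}$. By the inequalities of Minkowski and Cauchy--Schwarz, for every $p\ge1$,
\[\Big\|\sum_{x\in\mathcal B_g}h_i(x)^2\Big\|_{L^p}\le C_p\sum_{m\ge1}(1\wedge\ell^dm^{-d/2})\,m^{1-d/2}\le C_p\Gamma,\]
where $\Gamma=\ell$ if $d=3$ and $\Gamma=\log\ell$ if $d\ge4$.

Burkholder's inequality \cite{Bur}, combined with Doob's, states that a Hilbert space valued martingale with $b_0=0$ satisfies $\E\max_i\|b_i\|^{2p}\le C_p\E(\sum_i\|b_i-b_{i-1}\|^2)^p$, with $C_p$ independent of the space. Thus
\[\E\max_{i\le n}\|b^g_i\|_g^{2p}\le C_p(nT^{-d/2}\Gamma)^p .\]
By \eqref{eq:Hscales}, $n^2T^{-d/2}\Gamma$ is at most $\Lambda^{-0.07}$ if $d=3$, and at most $C\Lambda^{-0.18}$ if $d\ge4$. Markov's inequality and a union bound over $g$ give $\P(\tau<\infty)\le rC_p\Lambda^{-0.06p}$. Taking $p$ large proves \eqref{eq:tau}.

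\medskip\noindent\emph{Step 3: change of measure.} Call the part of $W^i$ down to time $c_{g(i)}$ its \emph{upper part}, and let $y_i$ be its position at that time. Let $U_i$ be the event that the upper part meets no earlier lineage. This event depends on upper parts only. Indeed, for $d=3$ all cut times are equal, and for $d\ge4$ the lineages of earlier paths lie entirely before $c_{g(i)}$, because $MH>T+H$.

Given $\cF_{i-1}$ and the upper part of $W^i$, the opinion $\omega_i$ is determined on $U_i^c$. On $U_i$ it has mean $\rho+b^{g(i)}_{i-1}(y_i)$. Let $\Q$ be the law of the exploration with one change: on $U_i$, the opinion $\omega_i$ is an independent Bernoulli$(\rho)$ variable. The rest of $W^i$ is then drawn from its conditional law under $\P$, given $\cF_{i-1}$, the upper part and $\omega_i$. We continue to compute $b^g_i$ as under $\P$. If the drawn opinion is impossible under $\P$, we continue with upper parts and opinions only, and set all later $b$'s to zero. Then
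\[\frac{d\P}{d\Q}=\prod_{i=1}^n\Phi_i,\qquad\Phi_i=1+\mathbf 1_{U_i}\,b^{g(i)}_{i-1}(y_i)\,\frac{\omega_i-\rho}{\rho(1-\rho)} .\]
We have $\E_\Q[\Phi_i\mid\cF_{i-1}]=1$. Given $\cF_{i-1}$, the position $y_i$ takes each value with probability at most $CT^{-d/2}$. So by \eqref{eq:stay}, on the $\cF_{i-1}$-measurable event $\{i<\tau\}$,
\[\E_\Q[\Phi_i^2\mid\cF_{i-1}]\le1+C\big(\|b^{g(i)}_{i-1}\|^2_{g(i)}+H^{-10}\big)\le1+C\Lambda^{-0.01}/n,\]
uniformly in $\rho\in I$. Therefore $\Phi=\prod_{i\le n,\,i<\tau}\Phi_i$ has mean one under $\Q$, and variance at most $1/100$ for large $H$. By \eqref{eq:tau} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:PQ}
\P(E)\le\E_\Q[\Phi;E]+\P(\tau<\infty)\le\Q(E)+\tfrac1{10}\Q(E)^{1/2}+\Lambda^{-600}.
\end{equation}
By Jensen's inequality, \eqref{eq:PQ} remains true when both measures are averaged over the streams.

\medskip\noindent\emph{Step 4: conclusion.} Under $\Q$, the opinions are those of a voter model that is resampled from independent Bernoulli$(\rho)$ variables at the cut times. In part (ii) this is $\P^{\rho,u'}$. So (ii) follows by applying \eqref{eq:PQ} to $A$ and to its complement.

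For part (i), let $Q_g$ be the probability, given the streams, that $Z(w_g)\in A$ in a voter model started at time $c_g$ from independent Bernoulli$(\rho)$ opinions. By translation invariance, $Q_g$ depends only on the $H$ increments of $Y^1$ after index $k_g$ and the $H$ increments of $Y^0$ after index $n_g-k_g$. These sets of increments are disjoint for different $g$, because $J$ is a compact subset of $(0,1)$ and $M$ is large. So the $Q_g$ are independent. Each has mean at most $q$, since $n_g-c_g\in[T,2T]$.

If $d\ge4$, the environment is resampled between any two of the paths, so $\Q(E)=\prod_gQ_g$.

If $d=3$ and $g<g'$, the mean of $x_{g'}-x_g$ is $(n_{g'}-n_g)V(a)$ for some $a\in J$. By admissibility, it has norm at least $cMH\ge4\ell$. By Hoeffding's inequality, the boxes $\mathcal B_g$ are therefore pairwise disjoint, except for a set of streams of probability at most $H^{-10}$. When they are disjoint, upper parts belonging to different paths can meet only if one of them leaves its box. Then \eqref{eq:stay} gives $\Q(E)\le\prod_gQ_g+nH^{-10}$.

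In both cases the average of $\Q(E)$ over the streams is at most $q^j+H^{-8}$. Inserting this into \eqref{eq:PQ} proves (i).\qed

\appendix

\section{Concentration estimates}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{L:conc}]
We may assume that $\delta\le1$. Under $\P^\xi$, the process $h\mapsto P_{s+t-h}\eta_h(x)$, $0\le h\le t$, is a martingale. Its jumps are at most $\sup_{h\ge s}\sup_yp_h(x,y)\le Cs^{-1/2}$. Since each site flips at rate at most one, its predictable quadratic variation is at most
\[\int_s^\infty\sum_yp_h(x,y)^2\,dh\le Cs^{-1/2}.\]
Bernstein's inequality for martingales \cite[Lemma~2.1]{vdG} states that a martingale with jumps at most $j_0$ and predictable quadratic variation at most $v_0$ moves by more than $\delta$ with probability at most $2\exp(-\delta^2/(2\delta j_0+2v_0))$. This gives \eqref{eq:conc1}.

For $u<\infty$, Hoeffding's inequality gives $\P^{\rho,u}(|P_{s+t+u}\eta_{-u}(x)-\rho|>\delta/2)\le2\exp(-c\delta^2s^{d/2})$. Combining this with \eqref{eq:conc1} yields \eqref{eq:conc2}. The case $u=\infty$ follows by weak convergence, since $\xi\mapsto P_s\xi(x)$ is continuous.
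\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:seen}]
The stationary environment is defined at all times, and we set $X_m=0$ for $m<0$. For $j\ge0$, let
\[\sigma_j=256^js,\qquad n_j=n+s-\sigma_j,\qquad A_j(x)=P_{\sigma_j}\eta_{n_j}(x).\]
Then $A_0=P_s\eta_n$. By \eqref{eq:conc2}, stationarity and the Borel--Cantelli lemma, $A_j(x)\to\rho$ for all $x$, almost surely. Also $|X_n-X_{n_{j+1}}|\le D\sigma_{j+1}$. So on the event in the lemma there are $j\ge0$ and $x\in X_{n_{j+1}}+B_{R+D\sigma_{j+1}}$ with
\[|A_j(x)-A_{j+1}(x)|>2^{-j-1}\delta .\]
Condition on the environment and the walk up to time $n_{j+1}$, and note that $\sigma_{j+1}=\sigma_j+(n_j-n_{j+1})$. For each $x$, \eqref{eq:conc1} bounds the conditional probability of the last inequality by
\[2\exp\big(-c\delta^24^{-j}\sqrt{\sigma_j}\big)=2\exp\big(-c\delta^24^j\sqrt s\big).\]
Summing over $x$ and $j$ gives the bound $CR^de^{-c\sqrt s}$.
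\end{proof}

\end{document}
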